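\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}

\theoremstyle{plain}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{defn}{Definition}
\newtheorem*{thm}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\begin{document}

\title[Reflexive ideals in Iwasawa algebras]
{A short proof of the nonexistence of reflexive ideals in Iwasawa algebras of Chevalley type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a uniform pro-$p$ group of Chevalley type. Ardakov, Wei and Zhang proved that $(\Omega_G,\Omega_{G^p})$ satisfies the derivation hypothesis when $p$ is a nice prime, and concluded that $\Omega_G$ has no non-trivial two-sided reflexive ideals. We give short proofs of both results, without Vandermonde-type determinants, invariant forms or microlocalisation. The second result is obtained for every prime $p$.
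\end{abstract}

\maketitle

\setcounter{section}{-1}
\section{Introduction}

\subsection{Ideals in Iwasawa algebras}
The mod $p$ Iwasawa algebra of a compact $p$-adic analytic group with simple Lie algebra is expected to have very few two-sided ideals; see \cite[Questions J and K]{AB1}. Ardakov, Wei and Zhang ruled out reflexive ideals in the split case, for most primes $p$. In \cite{AWZ1} they reduced the problem to a condition on derivations of the associated graded ring, and the main theorem of \cite{AWZ2} verifies that condition. The purpose of this paper is to give an elementary proof of that theorem, and then of its application.

\subsection{Definitions}
Fix a prime $p$ and a field $K$ of characteristic $p$. For a compact $p$-adic analytic group $G$ put
\[KG:=\varprojlim K[G/N]\qquad\text{and}\qquad \Omega_G:=\Fp G,\]
with $N$ running through the open normal subgroups. A module is \emph{reflexive} if it maps isomorphically onto its double dual. A two-sided ideal is reflexive if this holds on both sides.

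By a \emph{Lie lattice} we mean a non-zero $\Zp$-Lie algebra $C$ which is free of finite rank over $\Zp$. Put $\epsilon=1$ for odd $p$ and $\epsilon=2$ for $p=2$. For $t\geq\epsilon$, the Campbell--Hausdorff formula turns $p^tC$ into a uniform pro-$p$ group $\exp(p^tC)$ \cite[Theorem 9.10]{DDMS}. This group is \emph{of type $\Phi$} when $C$ is the $\Zp$-span $\Phi(\Zp)$ of a Chevalley basis for the root system $\Phi$, which may be decomposable.

Following \cite{AWZ2}, a prime $p\geq5$ is \emph{nice} for $\Phi$ unless $\Phi$ has a component $A_n$ with $p\mid n+1$. The determinant of an indecomposable Cartan matrix is $n+1$ in type $A_n$ and at most $4$ otherwise \cite[\S13.1]{H}. So a nice prime does not divide the determinant of the Cartan matrix of $\Phi$.

\subsection{Main results}
For nice primes the following is \cite[Theorem A]{AWZ2}. Its terms are defined in Section \ref{sec2}.

\begin{thmA}
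Let $G$ be a uniform pro-$p$ group of type $\Phi$. Suppose that $p$ is nice for $\Phi$, or more generally that $p$ is odd and does not divide the determinant of the Cartan matrix. Then the Frobenius pair $(KG,KG^p)$ satisfies the derivation hypothesis. In particular, so does $(\Omega_G,\Omega_{G^p})$.
\end{thmA}

The proof uses just one property of the finite Lie algebra $\fg=C/pC$:
\begin{equation}\tag{$*$}
\dim_{\Fp}[\fg,v]\geq 2\quad\text{for every non-zero } v\in\fg.
\end{equation}
A failure of the derivation hypothesis gives a non-zero solution of a linear system over the function field of a hypersurface. The space of solutions is stable under Frobenius, so it contains a non-zero vector $v$ defined over $\Fp$. Then $[\fg,v]$ vanishes on the hypersurface, which contradicts $(*)$.

The same property leads directly to the statement about ideals. Here we are free to change the lattice $C$, and no restriction on $p$ remains.

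\begin{thmB}
Let $p$ be any prime, and let $H$ be a torsionfree compact $p$-adic analytic group with split semisimple Lie algebra. Then $0$ and $\Omega_H$ are the only two-sided reflexive ideals of $\Omega_H$. Consequently the non-zero normal elements of $\Omega_H$ are units.
\end{thmB}

For nice primes this is \cite[Theorems A and B]{AWZ1}, and further cases are treated in \cite[\S4]{AWZ2}. The general case was conjectured in \cite[\S0.3]{AWZ2}. Han, Ray and Wei \cite{HRW} treat normal elements for first congruence kernels and $p\geq3$, by computing with explicit presentations.

\subsection{Earlier proofs}
The proof of Theorem A in \cite{AWZ2} factorises a Vandermonde-type determinant, extracts common factors from the adjugate matrix, and removes the resulting denominators with an invariant bilinear form. It quotes the simplicity of $\Phi(\Fp)$ for indecomposable $\Phi$ and the non-vanishing of the normalised Killing form.

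The work closest to ours is that of Ardakov and Wadsley \cite{AW}, and the idea that the subspaces $[\fg,v]$ govern the problem is theirs. Their local derivation hypothesis \cite[Proposition 4.3]{AW} needs no invariant form, but its proof still rests on the determinant calculation \cite[Proposition 1.4]{AWZ2}. Proposition \ref{div} is its counterpart for principal ideals. We prove it by the classical argument with a relation of minimal length, familiar from Artin's treatment of Galois theory.

To reach ideals, both \cite{AWZ1} and \cite{AW} use microlocalisation and a control theorem, and \cite{AW} also uses Gabber's purity theorem. We replace these by one explicit product of commutator operators. The outcome, Theorem \ref{power}, is a variant of the restriction on characteristic supports found in \cite{AW}. The commutator estimates of \S\ref{est} and the descent along $G\supset G^p\supset\cdots$ come from \cite{AWZ1}, and projecting an ideal to the algebra of a normal subgroup is a standard device for group rings \cite{P}. No result of \cite{AWZ1}, \cite{AWZ2} or \cite{AW} is assumed below.

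\subsection{An outline of the paper}
Section \ref{sec1} contains the two arguments that make up the substance of Theorem A. Section \ref{sec2} recalls standard facts and definitions, and Section \ref{sec3} completes the proof. Section \ref{sec4}, which is not needed for Theorem A, proves Theorem B.

\section{Preparatory results}\label{sec1}

\subsection{A divisibility criterion}\label{div}
Let $\fg$ be an $\Fp$-Lie algebra with basis $v_1,\ldots,v_d$. We regard its elements as linear forms in the polynomial ring
\[B:=\Sym(\fg\otimes K)=K[v_1,\ldots,v_d].\]
Two independent linear forms are coprime. So if $(*)$ holds and $v\neq0$, then no irreducible polynomial divides every element of $[\fg,v]$.

\begin{prop}
Suppose that $\fg$ satisfies $(*)$. Let $X,c_1,\ldots,c_d\in B$ be such that, for each $x\in\fg$,
\[\sum_{i=1}^d[x,v_i]^{p^r}c_i\in XB\quad\text{for all } r\gg0.\]
Then every $c_i$ lies in $XB$.
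\end{prop}

\begin{proof}
We may assume that some $c_i$ is non-zero. After dividing $X,c_1,\ldots,c_d$ by their greatest common divisor, it suffices to show that $X$ is a unit. If it is not, let $P$ be an irreducible polynomial dividing $X$, and let $E$ be the field of fractions of $B/PB$. Let $S$ be the $E$-vector space of all $s\in E^d$ such that, for each $x\in\fg$,
\[\sum_{i=1}^d[x,v_i]^{p^r}s_i=0\quad\text{for all } r\gg0.\]
It contains the image of $(c_1,\ldots,c_d)$, so $S\neq0$. Raising the equations to the $p$-th power shows that $S$ is closed under $s\mapsto s^{(p)}:=(s_1^p,\ldots,s_d^p)$.

Choose $0\neq s\in S$ with as few non-zero entries as possible, scaled so that one entry is $1$. Then $s^{(p)}-s\in S$ has fewer non-zero entries, so it vanishes, and $s\in\Fp^d$. Thus $v:=\sum s_iv_i$ is a non-zero element of $\fg$, and the equations say that $[x,v]^{p^r}=0$ in $E$. Hence $P$ divides every element of $[\fg,v]$, contrary to $(*)$.
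\end{proof}

\subsection{Chevalley lattices}\label{chev}
Let $\mathfrak h$ be the standard Cartan subalgebra of $\Qp\otimes\Phi(\Zp)$. Write $e_\alpha$ for the root vectors of the Chevalley basis and $h_\alpha=[e_\alpha,e_{-\alpha}]$ for the coroots. Put
\[\ft:=\{h\in\mathfrak h:\alpha(h)\in\Zp\text{ for all }\alpha\in\Phi\},
\qquad C_\Phi:=\ft\oplus\bigoplus_{\alpha\in\Phi}\Zp e_\alpha.\]
Then $C_\Phi$ is a Lie lattice containing $\Phi(\Zp)$. The Cartan matrix expresses the simple coroots in the basis of $\ft$ dual to the simple roots. So $C_\Phi=\Phi(\Zp)$ whenever its determinant is prime to $p$.

\begin{lem}
If $p$ is odd, then $\fg=C_\Phi/pC_\Phi$ satisfies $(*)$.
\end{lem}

\begin{proof}
The Lie algebra $\fg$ is graded by the root lattice, which we order lexicographically. Let $u$ be the highest homogeneous component of a non-zero $v\in\fg$. If $x$ is homogeneous and $[x,u]\neq0$, then $[x,u]$ is the highest component of $[x,v]$. It is therefore enough to find two homogeneous elements of different degrees, neither of which commutes with $u$.

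If $u\in\ft/p\ft$, then $\alpha(u)\neq0$ for some root $\alpha$ by the definition of $\ft$, and we take $e_\alpha$ and $e_{-\alpha}$. Otherwise we may assume that $u=e_\alpha$. Then $[h_\alpha,u]=2u\neq0$, and hence also $[u,e_{-\alpha}]=h_\alpha\neq0$ in $\fg$. We take $h_\alpha$ and $e_{-\alpha}$.
\end{proof}

\section{Frobenius pairs and the derivation hypothesis}\label{sec2}

\subsection{The pair $(KG,KG^p)$}\label{setup}
Let $C$ be a Lie lattice with basis $y_1,\ldots,y_d$. Write $y\mapsto\overline y$ for the reduction map onto $\fg=C/pC$, put $v_i=\overline{y_i}$, and let $B$ be as in \S\ref{div}. Fix $t\geq\epsilon$ and set
\[G:=\exp(p^tC),\qquad A:=KG,\qquad A_1:=KG^p,\qquad b_i:=\exp(p^ty_i)-1.\]
Let $\fm$ be the augmentation ideal of $A$, with $\fm^k=A$ for $k\leq0$. An element $w\in\fm^k\setminus\fm^{k+1}$ has \emph{order} $\ord w=k$ and \emph{symbol} $\gr w=w+\fm^{k+1}$. We use the following basic facts from Lazard's theory.

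\begin{enumerate}[(1)]
\item \cite[Chapters 4 and 9]{DDMS} For $y,z\in p^tC$ we have $\exp(y)^p=\exp(py)$ and $\exp(y)\exp(z)\exp(y)^{-1}=\exp(e^{\ad y}z)$. The open normal subgroups $G^{p^n}=\exp(p^{t+n}C)$ form a base of neighbourhoods of $1$. The map $\exp(p^ty)\mapsto\overline y$, for $y\in C$, induces an isomorphism $G/G^p\cong(\fg,+)$.
\item \cite[Theorems 7.23 and 7.24]{DDMS} The ring $A$ is local and $\fm$-adically complete. Its elements are uniquely the series $\sum\lambda_{\mathbf n}b_1^{n_1}\cdots b_d^{n_d}$ with $\lambda_{\mathbf n}\in K$, and the order of a series is the least total degree occurring in it. We have $\gr A=B$, where the class of $\exp(p^ty)-1$ in $\fm/\fm^2$ is $\overline y$. In particular $A$ is a noetherian domain.
\end{enumerate}
The reference for (2) has $K=\Fp$. The general case follows by extending scalars in each quotient $A/\fm^k$.

Applying (2) to $G^p$ shows that $A_1$ consists of the series in $b_1^p,\ldots,b_d^p$. Thus $A_1$ is closed in $A$, and its graded ring for the induced filtration is $B_1:=K[v_1^p,\ldots,v_d^p]$. This contains the $p$-th powers of $B$, and $B$ is free over it on the monomials with all exponents less than $p$. These properties make $(A,A_1)$ a \emph{Frobenius pair} in the sense of \cite[Definition 2.2]{AWZ1}, where $\fm^k$ is written $F_{-k}A$.

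\subsection{The derivation hypothesis}\label{hyp}
If $a\in A$ satisfies $[a,\fm^k]\subseteq\fm^{k+n}$ for all $k$, then $w\mapsto[a,w]=aw-wa$ induces a $K$-linear derivation $\{a,-\}_n$ of $B$ of degree $n$.

\begin{defn}[{\cite[\S\S3.2--3.5]{AWZ1}}]
A \emph{source of derivations} is a set $\mathbf a=\{a_0,a_1,\ldots\}\subseteq A$ with functions $\theta,\theta_1:\mathbf a\to\mathbb N$ such that $\theta_1(a_r)-\theta(a_r)\to\infty$ and
\[[a_r,\fm^k]\subseteq\fm^{k+\theta(a_r)},\qquad
[a_r,A_1\cap\fm^k]\subseteq\fm^{k+\theta_1(a_r)}\]
for all $r$ and $k$. The pair $(A,A_1)$ satisfies the \emph{derivation hypothesis} if the following holds for all homogeneous $X,Y\in B$: if every source of derivations has $\{a_r,Y\}_{\theta(a_r)}\in XB$ for $r\gg0$, then $D(Y)\in XB$ for every $B_1$-linear derivation $D$ of $B$.
\end{defn}

\section{Proof of the main result}\label{sec3}
We keep the notation of \S\ref{setup}, and assume in \S\S\ref{comm}--\ref{verify} that $\fg$ satisfies $(*)$. In particular the centre of $\fg$ is zero. The first two subsections reprove, for completeness, the special case of \cite[\S6]{AWZ1} that we need.

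\subsection{Commutators in $G$}\label{comm}
\begin{lem}
Let $a=\exp(p^mx)$ and $g=\exp(p^ny)$, where $x,y\in C$ and $m,n\geq t$. Then $aga^{-1}g^{-1}=\exp(p^{m+n}z)$ for some $z\in C$ with $\overline z=[\overline x,\overline y]$.
\end{lem}

\begin{proof}
Conjugation gives a homomorphism $\rho:G\to\GL(C)$. For $z\in C$ and $k\geq t\geq\epsilon$,
\[\rho(\exp(p^kz))=e^{p^k\ad z}\equiv1+p^k\ad z\pmod{p^{k+1}}.\]
It follows that
\[\rho(aga^{-1}g^{-1})-1=[\rho(a)-1,\rho(g)-1]\,\rho(a^{-1}g^{-1})\equiv p^{m+n}\ad[x,y]\]
modulo $p^{m+n+1}$. As $\fg$ has zero centre, $\ad z\equiv0\pmod p$ only if $z\in pC$. Comparing the two congruences shows first that the commutator is not of the form $\exp(p^kz)$ with $k<m+n$ and $z\notin pC$. So it equals $\exp(p^{m+n}z)$ with $z\in C$, and comparing again gives $z-[x,y]\in pC$.
\end{proof}

\subsection{Commutators in $KG$}\label{est}
\begin{prop}
Let $a=\exp(qx)$, where $x\in C$ and $q\geq p^t$ is a power of $p$.
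\begin{enumerate}[(a)]
\item If $g=\exp(p^ty)$ with $y\in C$, then $[a,g]$ lies in $\fm^q$, and its class modulo $\fm^{q+1}$ is $[\overline x,\overline y]^q$.
\item $[a,\fm^k]\subseteq\fm^{k+q-1}$ and $[a,A_1\cap\fm^k]\subseteq\fm^{k+p(q-1)}$ for all $k$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) With $z$ as in Lemma \ref{comm}, we have
\[[a,g]=(aga^{-1}g^{-1}-1)ga=(\exp(p^tz)-1)^q\,ga.\]

(b) By (a), $[a,b_i]\in\fm^q$. The same calculation with $g^p$ in place of $g$ gives $[a,b_i^p]\in\fm^{pq}$. Now apply the Leibniz rule, term by term, to a series in the $b_i$ or in the $b_i^p$.
\end{proof}

\subsection{Verifying the derivation hypothesis}\label{verify}
\begin{thm}
If $C/pC$ satisfies $(*)$, then $(KG,KG^p)$ satisfies the derivation hypothesis.
\end{thm}

\begin{proof}
Let $X$ and $Y$ satisfy the assumption in Definition \ref{hyp}, and let $x\in C\setminus pC$. By Proposition \ref{est}(b), the elements $\exp(p^rx)$ with $r\geq t$ form a source of derivations, with $\theta=p^r-1$ and $\theta_1=p\theta$. By Proposition \ref{est}(a) and the chain rule,
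\[\sum_{i=1}^d[\overline x,v_i]^{p^r}\frac{\partial Y}{\partial v_i}
=\{\exp(p^rx),Y\}_{p^r-1}\in XB\quad\text{for all } r\gg0.\]
Proposition \ref{div} now gives $\partial Y/\partial v_i\in XB$ for all $i$. A $B_1$-linear derivation $D$ is $K$-linear, so $D(Y)=\sum_iD(v_i)\,\partial Y/\partial v_i\in XB$.
\end{proof}

\subsection{Proof of Theorem A}
The assumption on $p$ gives $\Phi(\Zp)=C_\Phi$. Apply Lemma \ref{chev} and Theorem \ref{verify}. \qed

\section{Reflexive ideals at all primes}\label{sec4}
In \S\S\ref{proj}--\ref{homs} we keep the notation of \S\ref{setup} and assume $(*)$. For each non-zero $v\in\fg$ choose any $x_v\in C$ such that $\ell_v:=[\overline{x_v},v]$ is non-zero, and put
\[\delta:=\prod_{0\neq v\in\fg}\ell_v\in\Fp[v_1,\ldots,v_d].\]

\subsection{Separating the cosets of $G^p$}\label{proj}
For $v\in\fg\cong G/G^p$ choose a representative $g_v\in G$, with $g_0=1$. Then $A=\bigoplus_vg_vA_1$ as $A_1$-bimodules. Let $\pi:A\to A_1$ be the projection onto the summand with $v=0$.

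\begin{prop}
Let $I$ be a two-sided ideal of $A$ and let $0\neq y\in\pi(I)$. Then $\delta^q\gr y$ is the symbol of an element of $I$ for every sufficiently large power $q$ of $p$.
\end{prop}

\begin{proof}
Let $q\geq p^{t+1}$, so that $a_v:=\exp(qx_v)\in G^p$ and $p(q-1)>q$. For $v\neq0$ define $T_v:A\to A$ by
\[T_v(w):=(g_va_vg_v^{-1})w-wa_v.\]
This map preserves $I$ and every summand $g_uA_1$. It can also be written as
\[T_v(w)=g_v[a_v,g_v^{-1}w]=[a_v,w]-[a_v,g_v]g_v^{-1}w.\]
Proposition \ref{est}, applied to the first of these expressions, gives (i) and (ii) below. Applied to the second, it gives (iii).
\begin{enumerate}[(i)]
\item On $A$, the map $T_v$ raises orders by at least $q-1$.
\item On $g_vA_1$, it raises orders by at least $p(q-1)$.
\item On $A_1$, it multiplies symbols by $-\ell_v^q$.
\end{enumerate}

Let $T$ be the composite of all $N=p^d-1$ maps $T_v$, in any order. Choose $w\in I$ with $\pi(w)=y$, and write $w=y+\sum_{u\neq0}w_u$ with $w_u\in g_uA_1$. By (i) and (ii),
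\[T(w_u)\in\fm^{(N-1+p)(q-1)}\quad\text{for all } u\neq0.\]
By (iii), $T(y)$ has symbol $\pm\delta^q\gr y$ and order $Nq+\ord y$. For large $q$ this order is less than $(N-1+p)(q-1)$. Hence $T(w)\in I$ has the same symbol as $T(y)$.
\end{proof}

\subsection{Symbols in a non-zero ideal}\label{power}
\begin{thm}
Every non-zero two-sided ideal $I$ of $KG$ contains an element whose symbol is a power of $\delta$.
\end{thm}

\begin{proof}
The image of $I$ in $K[G/G^{p^n}]$ is non-zero for some $n\geq0$. We use induction on $n$, for all $t\geq\epsilon$ at once. If $n=0$, then $I\not\subseteq\fm$, so $I$ contains $1$.

Let $n>0$. Since $w=\sum_vg_v\pi(g_v^{-1}w)$ for all $w\in A$, the two-sided ideal $\pi(I)$ of $KG^p$ has non-zero image in $K[G^p/G^{p^n}]$. The inductive hypothesis for $G^p=\exp(p^{t+1}C)$ gives $y\in\pi(I)$ whose lowest degree part, as a series in $b_1^p,\ldots,b_d^p$, is given by the polynomial $\delta^m$ for some $m\geq0$. As $\delta$ has coefficients in $\Fp$, the symbol of $y$ in $\gr A$ is
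\[\delta(v_1^p,\ldots,v_d^p)^m=\delta^{pm}.\]
Now apply Proposition \ref{proj}.
\end{proof}

\subsection{The dual of an ideal}\label{homs}
\begin{lem}
Let $I$ be a non-zero two-sided ideal of $A$. Then every homomorphism of left $A$-modules $f:I\to A$ is right multiplication by an element of $A$.
\end{lem}

\begin{proof}
Given an irreducible $P\in B$, condition $(*)$ lets us choose the $x_v$ so that $P\nmid\delta$. By Theorem \ref{power}, the symbols of the non-zero elements of $I$ therefore have no common factor.

Suppose that $f\neq0$. As $A$ is a noetherian domain, any non-zero $w,w'\in I$ satisfy $sw=s'w'$ for some non-zero $s,s'\in A$, and then $sf(w)=s'f(w')$. Hence $f$ is injective, and the rational function $\sigma(f):=\gr f(w)/\gr w$ does not depend on $w$. Its reduced denominator divides every $\gr w$, so $\sigma(f)$ is a homogeneous polynomial, say $\sigma(f)=\gr z_0$.

The homomorphism $f_1(w):=f(w)-wz_0$ is either zero or has $\deg\sigma(f_1)>\deg\sigma(f)$. Repeating this step gives a finite or infinite sequence $z_0,z_1,\ldots$ of strictly increasing order. Its sum $z$ exists because $A$ is complete, and $f(w)=wz$ for all $w\in I$.
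\end{proof}

\subsection{A lattice for every prime}\label{two}
\begin{lem}
For every prime $p$, the Lie algebra $\Qp\otimes\Phi(\Zp)$ is spanned by a Lie lattice $C$ such that $C/pC$ satisfies $(*)$.
\end{lem}

\begin{proof}
For odd $p$ take $C_\Phi$. For $p=2$, modify $C_\Phi$ by halving one of the two root vectors in each component $\{\pm\alpha\}$ of type $A_1$. The result $C$ is still a Lie lattice, and in such a component we now have $[e_\alpha,e_{-\alpha}]=h_\alpha/2\in\ft\setminus2\ft$.

In the proof of Lemma \ref{chev}, only the case $u=e_\alpha$ used that $p$ is odd. In that case choose a base of $\Phi$ containing $\alpha$. As the first element take $h\in\ft$ with $\alpha(h)=1$. If the component of $\alpha$ has type $A_1$, take $e_{-\alpha}$ as the second. Otherwise take $e_\beta$, where $\beta$ is a neighbour of $\alpha$ in the Dynkin diagram. Since $\alpha+\beta$ is a root and $\alpha-\beta$ is not, $[e_\beta,e_\alpha]=\pm e_{\alpha+\beta}$ by \cite[Theorem 25.2]{H}.
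\end{proof}

\subsection{Proof of Theorem B}
Choose $C$ in the Lie algebra of $H$ as in Lemma \ref{two}. For large $t$, the group $G=\exp(p^tC)$ is an open subgroup of $H$. So $R:=\Omega_H$ is free of finite rank as a left module over $A=\Omega_G$, and is left noetherian. As $H$ is torsionfree, $R$ is a domain \cite[Theorem C]{AB2}.

Let $J$ be a non-zero two-sided ideal of $R$, and let $0\neq w\in J$. Since $R$ is a noetherian left $A$-module, there is a non-trivial relation $\sum c_iw^i=0$ with $c_i\in A$. Cancelling a power of $w$, we may assume that $c_0\neq0$. Then $c_0$ lies in $I:=J\cap A$, so $I\neq0$.

Let $f:J\to R$ be a homomorphism of left $R$-modules. Applying Lemma \ref{homs} to the coordinates of $f|_I$ in a left $A$-basis of $R$, we find $z\in R$ with $f(u)=uz$ for all $u\in I$. For any $u\in J$ there is a non-zero $s\in R$ with $su\in Rc_0$, by the Ore condition. Then $s(f(u)-uz)=0$, so $f(u)=uz$.

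The element $z$ is unique because $R$ is a domain. Thus the inclusion $J\to R$ induces an isomorphism of duals, and hence of double duals. If $J$ is reflexive, it follows that $J=R$. Finally, if $w\neq0$ is normal, then $Rw=wR$ is free on each side, hence reflexive, and so $w$ is a unit. \qed

\end{document}
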